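\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\q}{\mathbf{q}}
\DeclareMathOperator{\sign}{sign}

\title{Fibered ribbon pretzel knots by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Lecuona--Wand classification of prime fibered ribbon pretzel knots up to mutation. One count in the Donaldson lattice applies to all knots with an even parameter, whether or not $\pm1$ occurs among the parameters. The proof quotes no earlier classification of slice pretzel or two-bridge knots, and it covers the exceptional family.
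\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{fibered} if its exterior is a surface bundle over the circle, and \emph{ribbon} if it bounds a smooth disk in $B^4$ on which the radial function has no interior local maximum. The two conditions interact: Casson and Gordon \cite{CG83} proved that the closed monodromy of a fibered ribbon knot extends over a handlebody.

Pretzel knots are a natural source of examples. Gabai \cite{Gabai} determined which of them fiber. Their sliceness has been studied through Donaldson's theorem, following Lisca's work on two-bridge knots \cite{Lisca}. Greene and Jabuka \cite{GJ} treated the case of three odd parameters. Lecuona \cite{Lec} treated the knots with one even parameter and no parameter $\pm1$, apart from an \emph{exceptional} family, which Kim, Lee and Song \cite{KLS} later narrowed. Lecuona and Wand \cite{LW} then classified the non-exceptional prime pretzel knots which are fibered and ribbon up to reordering of the parameters. Saurabh \cite{Sau} has since shown that no exceptional knot is slice.

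The purpose of this article is to prove the classification more simply. As in \cite{LW}, a pretzel knot is described by a \emph{reduced} list of parameters, meaning one which contains none of the pairs $\{1,-1\}$, $\{1,-2\}$, $\{-1,2\}$. Throughout, $\q$ stands for a list
\[
\q=(q_1,-q_1,\dots,q_r,-q_r),\qquad r\geq0,\quad q_i\geq3\text{ odd}.
\]

\begin{thm}\label{t:main}
For a prime pretzel knot given by a reduced list, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Some ordering of the parameters gives a knot which is both fibered and ribbon.
\item Some ordering gives a fibered knot, and some ordering gives a ribbon knot.
\item Up to order and an overall sign, the list is one of
\begin{enumerate}[label=(\arabic*)]
\item $(1,1,1,1,-3,-3,-3)$;
\item $(\q,k)$, with $k$ even;
\item $(1,3,t+1,-4-t,\q)$, with $t\geq0$;
\item $(k,-k-1,\q)$, with $k>1$ and $k<q_i$ for all $i$.
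\end{enumerate}
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.1]{LW} without the non-exceptional hypothesis, as in \cite[Corollary~1.5]{Sau}. The proof in \cite{LW} quotes Lecuona's classification for lists with an even parameter and no $\pm1$. For the other lists it goes through Gabai's cases in turn, embedding the central vertex of a plumbing graph first and then following the legs.

We reverse this order. The legs cut the coordinates of the lattice into \emph{pieces}, and the number of pieces can be read off the graph (Lemma~\ref{l:count}). This pairs off almost all the parameters before the central vertex has been considered. Fiberedness then leaves the central vertex at most three further nonzero coordinates, and the theorem can be read from these. Parameters $\pm1$ need no separate treatment. The ribbon disks for family (3), drawn in \cite{LW}, come here from an identity in the $3$-braid group.

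One family, $(a,-a-2,k,\q)$ with $a\geq3$, survives the count. A reader who quotes \cite{Lec,KLS} for it, as \cite{LW} does, can omit Section~\ref{ss:residual} and obtains the theorem exactly as stated in \cite{LW}. In that section we exclude the family directly, exceptional knots included, without the Heegaard Floer correction terms used in \cite{Lec}.

Section~\ref{s:background} recalls what we need about pretzel knots. Section~\ref{s:lattice} sets up the lattice and proves the counting lemma, and Section~\ref{s:proofs} deduces the theorem.

\section{Pretzel knots: fibrations and ribbon moves}\label{s:background}

The pretzel link $P(p_1,\dots,p_n)$ is the Montesinos link with rational tangles $1/p_1,\dots,1/p_n$. It is a knot in three cases. In \emph{Type~1}, $n$ and all the $p_i$ are odd. In \emph{Types~2} and \emph{3}, exactly one $p_i$ is even, and $n$ is odd or even respectively. Negating all the parameters gives the mirror image. Reordering them is a sequence of mutations, so it preserves the double branched cover and the Alexander polynomial.

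The parameters $\pm1$ are called \emph{unitary}. They can be moved freely by flypes. A pair $(1,-1)$ cancels, and a pair $\pm(1,-2)$ can be exchanged for $\pm2$, so every list can be reduced. We never allow both $1$ and $-1$ in a list.

If a prime pretzel knot has $n\leq2$ or a zero parameter, then it and all its reorderings are nontrivial torus knots $T(2,q)$, which are not ribbon. The lists in Theorem~\ref{t:main}(iii) with $n\leq2$ or a zero parameter give trivial or composite knots. We may therefore assume that $n\geq3$ and that no parameter is zero.

Let $s$ be the sum of the signs of the \emph{odd} parameters in Type~2, and of \emph{all} the parameters in Type~3. In both cases $s$ is even. We use the following part of Gabai's classification.

\begin{thm}[{\cite[Theorem~6.7]{Gabai}}]\label{t:Gabai}
Let $K$ be a pretzel knot given by a reduced list of $n\geq3$ nonzero parameters.
\begin{enumerate}[label=(\alph*)]
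\item In Type~1, $K$ is fibered if and only if, up to an overall sign, every parameter is $1$ or $-3$ and at least one is $1$.
\item In Type~2, let the even parameter $k$ come last. If $K$ is fibered, then $|s|\leq2$; moreover $s=0$ when $|k|\geq4$, and no parameter is unitary when $|k|\geq6$. If no parameter is unitary and the odd parameters alternate in sign, then $K$ is fibered.
\item In Type~3, if $s\neq0$, then $K$ is fibered if and only if $|s|=2$. If $s=0$ and no parameter is unitary, then $K$ is fibered if and only if the signs alternate and exactly one parameter has minimal absolute value.
\end{enumerate}
\end{thm}

We also use the standard \emph{ribbon move} \cite[Proposition~2.1]{Lec}. If $q$ and $-q$ are adjacent parameters, one band move turns the knot into the split union of an unknot and the pretzel knot with this pair deleted. The two knots are thus concordant, and if the shorter one is ribbon then so is the longer one.

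\section{Plumbing graphs and Donaldson's obstruction}\label{s:lattice}

\subsection{The graph.}\label{ss:graph}
We refer to \cite{NR} and \cite[Section~3]{Lec} for the facts in this subsection. The double branched cover $Y$ of $K=P(p_1,\dots,p_n)$ is surgery on a $0$-framed unknot together with $n$ of its meridians, framed $p_1,\dots,p_n$. The meridians $h,g_1,\dots,g_n$ of these $n+1$ curves give the presentation
\begin{equation}\label{e:pi}
\pi_1(Y)=\langle h,g_1,\dots,g_n\mid [h,g_i],\ g_i^{p_i}h,\ g_1\cdots g_n\rangle .
\end{equation}
Blowing up and down shows that $Y$ bounds a plumbing $X$ on a star-shaped graph $\Gamma$, say with $N$ vertices. Let $L$ be $H_2(X)$ with \emph{minus} its intersection form. The vertices form a basis of $L$, in which distinct vertices have product $1$ if adjacent and $0$ otherwise. The \emph{weight} of a vertex is its square. The graph is as follows.
\begin{itemize}
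\item The weight of the central vertex $v$ is the number of positive parameters minus the number of parameters equal to $-1$.
\item Each $p_i\leq-2$ gives a leg with one vertex, of weight $|p_i|$. We call this vertex a \emph{leaf}.
\item Each $p_i\geq2$ gives a leg with $p_i-1$ vertices of weight $2$. We call this leg a \emph{chain}.
\end{itemize}
Up to sign, $h$ is homologous to the meridian of $v$, and for $|p_i|\geq2$ the loop $g_i$ is homologous to the meridian of the outermost vertex of the corresponding leg.

The legs span a positive definite lattice, and the component of $v$ orthogonal to them has square $\varepsilon=\sum1/p_i$. So $\det L=\varepsilon\prod|p_i|=\pm|H_1(Y)|$, which is odd. The signature of $L$ is $N$ if $\varepsilon>0$ and $N-2$ if $\varepsilon<0$. Mirroring $K$ changes the sign of $\varepsilon$.

\subsection{Signature and Donaldson's theorem.}
Since $\det L$ is odd, there is a unique set of vertices, the \emph{Wu set}, whose sum $w$ satisfies $w\cdot u\equiv u\cdot u\pmod2$ for every vertex $u$. Saveliev \cite[Theorem~5]{Sav} showed that the signature of $K$ is $\pm(\sign L-w\cdot w)$.

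Suppose that $K$ is ribbon. Its signature then vanishes, so
\begin{equation}\label{e:sig}
w\cdot w=\sign L .
\end{equation}
The double cover $W$ of $B^4$ branched over a ribbon disk is a rational homology ball, and $\pi_1(Y)\to\pi_1(W)$ is onto \cite{CG86}. If $\varepsilon>0$, the closed smooth manifold $X\cup_Y-W$ is definite, so its form is diagonalizable by Donaldson's theorem \cite{Don}. This makes $L$ a sublattice of finite, odd index in the Euclidean lattice $\Z^N$, with orthonormal basis $e_1,\dots,e_N$. The following normalization is taken from \cite{Lec,LW}.

\begin{lem}\label{l:blocks}
Let $K$ be ribbon and $\varepsilon>0$. After changing the signs of some $e_j$, the vertices of the Wu set are the indicator vectors of the parts of a partition of $\{1,\dots,N\}$.
\end{lem}

\begin{proof}
An odd multiple of each $e_j$ lies in $L$, so every coordinate of $w$ is odd. Since $w\cdot w=N$, we may take $w=(1,\dots,1)$. By the defining congruence, every Wu vertex has an even number of neighbors in the Wu set. As $\Gamma$ is a tree, no two Wu vertices are adjacent. A Wu vertex $u$ therefore satisfies $\sum u_j^2=u\cdot u=u\cdot w=\sum u_j$, so its coordinates are $0$ or $1$. These vertices add up to $w$.
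\end{proof}

We call the parts \emph{blocks}. The size of a block is the weight of its vertex.

\subsection{The count.}
Call a chain \emph{free} if it contains no Wu vertex.

\begin{lem}\label{l:count}
Let $K$ be ribbon and $\varepsilon>0$, and suppose that $v$ is not in the Wu set. Then the blocks can be partitioned into \emph{pieces} with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The pieces with more than one element correspond bijectively to the free chains. The chain of $p_i$ has a piece of size $p_i$, and spans the vectors of coordinate sum zero supported on it.
\item The number of pieces is the number of vertices outside the free chains.
\item On a piece with more than one element the coordinates of $v$ are all equal, except for one which differs from the rest by $\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex of a free chain has square $2$ and is orthogonal to every Wu vertex. So it equals $e_j-e_{j'}$, with $j$ and $j'$ in the same block. Regard it as an edge joining $j$ to $j'$. Two such vectors have product $0$ exactly when the edges are disjoint, and product $\pm1$ exactly when they share one endpoint. The free chains thus form disjoint paths, each inside a block. Let the pieces be the components of the resulting forest on $\{1,\dots,N\}$, isolated points included. This gives (a). The number of components is $N$ minus the number of edges, which gives (b). Finally, $v$ has product $1$ with the first edge of each path and $0$ with the others, which gives (c).
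\end{proof}

Call a block \emph{undivided} if it is a single piece. An undivided block belonging to a leaf of weight $q$ accounts for two parameters, $q$ and $-q$. Since at most one parameter is even, $q$ is odd and $q\geq3$.

\section{Proofs}\label{s:proofs}

We begin with the obstructions, and then construct the ribbon disks.

\subsection{Pretzel knots of Type 1.}

\begin{prop}\label{p:1}
Let $K$ be a ribbon knot of Type~1 whose parameters are $d\geq1$ copies of $1$ and $m$ copies of $-3$. Then $(d,m)=(4,3)$.
\end{prop}

\begin{proof}
Here $v$ has weight $d$, there are $m$ leaves of weight $3$, and $w=v$. If $\varepsilon=d-m/3$ were negative, \eqref{e:sig} would give $d=m-1\geq3d$, which is impossible. So $\varepsilon>0$ and $d=N=m+1$. In particular $m\geq1$, since $n\geq3$. By Lemma~\ref{l:blocks}, $v=(1,\dots,1)$.

The supports of the leaves are $3$-element sets. By orthogonality, any two of them share $0$ or $2$ elements. Two $2$-element subsets of a $3$-element set intersect, so having intersecting supports is an equivalence relation on the leaves. A class of $j$ leaves uses at least $j$ coordinates. If it used exactly $j$, it would be an orthogonal basis of the corresponding $\Q^j$, and Parseval's identity for the restriction of $v$ would read $j=j/3$. Each class therefore uses more coordinates than it has leaves. Since $N=m+1$, there is only one class.

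By Bessel's inequality, no coordinate lies in more than three supports. Counting the intersections of one support with the others gives $2(m-1)\leq6$, so $m\leq4$. For $m=1,2,3,4$, the determinant $\det L=3^{m-1}(2m+3)$ equals $5,21,81,297$. It is the square of the index of $L$ in $\Z^N$, so $m=3$.
\end{proof}

\subsection{Pretzel knots of Types 2 and 3.}
In the next two proofs, the legs determine the non-unitary parameters, and $s$ then determines the unitary ones. The first statement allows lists containing $\pm(1,-2)$.

\begin{prop}\label{p:3}
Let $K$ be a ribbon knot of Type~3 with $\varepsilon>0$ and $|s|\leq2$. Up to order, its list is $(b,-b-1,\q)$ or $(1,3,b,-b-3,\q)$, for some $b\geq1$.
\end{prop}

\begin{proof}
Let $\ell$ be the number of leaves. Then $v\cdot v=\ell+s$, and the Wu set consists of the leaves. So there are $\ell$ blocks, all chains are free, and Lemma~\ref{l:count}(b) gives $\ell+1$ pieces. Hence one block $B$ consists of two pieces. The others are undivided, and contribute a list $\q$.

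The coordinates of $v$ add up to $1$ on each block. On an undivided block of size $q$, Lemma~\ref{l:count}(c) turns this into $\lambda q\pm1=1$, where $\lambda$ is the repeated coordinate. As $q\geq3$, we get $\lambda=0$, so $v$ restricts to a basis vector there. The restriction $v|_B$ therefore has square $(\ell+s)-(\ell-1)=s+1$ and coordinate sum $1$. There are two possibilities, and we apply Lemma~\ref{l:count}(c) to each.
\begin{itemize}
\item $s=0$ and $v|_B=(1,0,\dots,0)$. The piece which misses the entry $1$ is a singleton. So the pieces have sizes $b$ and $1$, and the list is $(b,-b-1,\q)$.
\item $s=2$ and $v|_B=(1,1,-1,0,\dots,0)$. No piece contains both a $1$ and the $-1$. So the two entries $1$ lie in the same piece, on which $v$ must be $(1,1,0)$. The pieces have sizes $3$ and $b$, and the list is $(1,3,b,-b-3,\q)$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{p:2}
Let $K$ be a ribbon knot of Type~2 with even parameter $k$, $\varepsilon>0$ and $s=0$. Up to order, its list is either $(\q,k)$ or
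\begin{equation}\label{e:res}
(a,-a-2,k,\q),\qquad -2k=a(a+2)+D^2,\qquad a,D\geq1\text{ odd}.
\end{equation}
\end{prop}

\begin{proof}
Let $\ell$ be the number of leaves of odd weight.

Suppose $k>0$. Then $v\cdot v=\ell+1$. The Wu set consists of the $\ell$ leaves and the first, third, \dots, last vertices of the chain of $k$. By Lemma~\ref{l:count}(b) there are $\ell+k$ pieces. All pieces have odd size, so the $k/2$ blocks of size $2$ account for $k$ of them. The other $\ell$ blocks are therefore undivided, and the list is $(\q,k)$.

Suppose $k<0$, and let $y$ be the leaf of weight $-k$. Now $v\cdot v=\ell$, the Wu set consists of the $\ell$ leaves of odd weight, and there are $\ell+2$ pieces. All blocks and pieces have odd size, so one block $B$ has three pieces and the others are undivided. Since $v$ has square $\ell$ and coordinate sum $1$ on each block, it restricts to a basis vector on each block. By Lemma~\ref{l:count}(c), the two pieces of $B$ on which $v$ vanishes are singletons. If the third has size $a$, the list is $(a,-a-2,k,\q)$.

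The vector $y$ is constant on each piece and has sum zero on each block, so it vanishes outside $B$. Since $y\cdot v=1$, we can number the coordinates so that $B=\{1,\dots,a+2\}$ and
\begin{equation}\label{e:y}
v|_B=e_3,\qquad y=\lambda e_1+\mu e_2+e_3+\dots+e_{a+2},\qquad \lambda+\mu=-a,\quad\lambda>\mu .
\end{equation}
With $D=\lambda-\mu$, we find $-2k=2(a+\lambda^2+\mu^2)=a(a+2)+D^2$.
\end{proof}

\begin{re}
Fibered knots of Type~2 with $s=0$, $|k|=4$ and a unitary parameter do exist, although \cite[Proposition~4.6]{LW} states otherwise: $P(1,-3,-4)$ is the figure-eight knot. Proposition~\ref{p:2} shows that none of them is ribbon, so the classification is unaffected.
\end{re}

\subsection{The remaining family.}\label{ss:residual}
We now exclude the lists \eqref{e:res} with $a\geq3$. The exceptional knots are among those with $D=1$.

The next statement is due to Kim, Lee and Song \cite{KLS} for $a\equiv3\pmod4$, and to Saurabh \cite{Sau} for $a\equiv1\pmod 4$. The removal of $\q$ and the reduction modulo primes dividing $(a+1)/2$ come from \cite{Lec}. Contradicting positivity by a change of sign is Saurabh's strategy. He applies it to an auxiliary polynomial, whereas we apply it to the Fox--Milnor factor itself.

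\begin{prop}\label{p:D1}
No ordering of a list \eqref{e:res} with $a\geq3$ and $D=1$ gives a ribbon knot.
\end{prop}

\begin{proof}
Suppose such a knot $K$ is ribbon. A mutant of $K$ is concordant to $K_0=P(a,-a-2,k)$ by ribbon moves. By Fox and Milnor \cite{FM}, both $\Delta_K$ and $\Delta_K\Delta_{K_0}$ have the form $f(t)f(t^{-1})$ up to units of $\Z[t^{\pm1}]$. By unique factorization, so does $\Delta_{K_0}$. Write $a=2m-1$. By \cite[pp.~2151--2152]{Lec}, $\Delta_{K_0}(-x)$ is, up to a unit,
\[
F(x)=E(x)-m^2x^{a-1}(x+1)^2,\qquad\text{where }E(x)=\frac{(x^a-1)(x^{a+2}-1)}{(x-1)^2}.
\]
Thus $F(x)=\pm x^af(x)f(x^{-1})$ for a monic $f\in\Z[x]$ of degree $a$. As $F(0)=F(-1)=1$, both $f(0)$ and $f(-1)$ are $\pm1$. For $z>0$ we have $|z^m-z^{-m}|\geq m|z-z^{-1}|$, and hence
\[
(z+1)^2z^{-2m}F(-z)=(z^m-z^{-m})^2-m^2(z-z^{-1})^2+z+2+z^{-1}>0 .
\]
So $f$ has no negative root, and
\begin{equation}\label{e:ends}
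f(-1)=f(0).
\end{equation}

Let $p$ be any prime dividing $m$, so that $F\equiv E\pmod p$. The numbers $p$, $a$ and $a+2$ are pairwise coprime. The roots of $E$ in $\overline{\F}_p$ are therefore simple, and they have odd order. The set $S$ of roots of $f$ in $\overline{\F}_p$ contains exactly one element of each pair $\{\zeta,\zeta^{-1}\}$ of roots of $E$.

Suppose $m$ is even, and fix a prime $p'$ dividing $a+2=2m+1$. The set $S$ contains an element of order $p'$ and is stable under $\zeta\mapsto\zeta^p$. Hence $-1$ is not a power of $p$ in $\F_{p'}^\times$, so $p$ has odd order in this group. This holds for every prime factor $p$ of $2m$. So $2m=-1$ has odd order in $\F_{p'}^\times$, which is absurd.

Suppose $m$ is odd. Then $m\geq3$, $p$ is odd, and $a\equiv1\pmod4$. For each $\zeta\in S$ let $\eta$ be its square root of odd order. The product $\prod\eta$ has odd order and square $\prod\zeta=\pm1$, so it equals $1$. The elements $\eta^{\pm1}$ again list the roots of $E$. Taking $i\in\overline{\F}_p$ with $i^2=-1$, we get
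\[
i=E(i)=\prod(i-\eta)(i-\eta^{-1})=(-i)^a\prod(\eta+\eta^{-1})=-i\prod(1+\zeta^{-1})=-i\,\frac{f(-1)}{f(0)} .
\]
This contradicts \eqref{e:ends}.
\end{proof}

For $D>1$ we use Casson--Gordon signatures \cite{CG86}. A character $\chi\colon H_1(M)\to\Q/\Z$ of a closed $3$-manifold defines a local system $\C_\chi$, with holonomy $\omega=e^{2\pi i\chi}$. If $\chi$ extends over a $4$-manifold $V$ bounded by $M$, then $\sigma(M,\chi)$ is the signature of $H_2(V;\C_\chi)$ minus the signature of $V$.

Suppose $M$ is surgery on a two-component link $J$ with linking matrix $\Lambda$, and $\chi$ takes values $\alpha,\beta\in(0,1)$ of the same prime order on the meridians. The formula of Cimasoni and Florens \cite[Theorem~6.7]{CF} then reads
\begin{equation}\label{e:CF}
\sigma(M,\chi)=\sigma_J-\sign\Lambda+2\Lambda_{11}\alpha(1-\alpha)+2\Lambda_{22}\beta(1-\beta)-\Lambda_{12}(1-2\alpha)(1-2\beta).
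\end{equation}
Here $\sigma_J$ is the signature of a Hermitian form on the first homology of a C-complex for $J$. For the torus link $J=T(2,2c)$, two disks with $|c|$ clasps show that $|\sigma_J|\leq|c|-1$.

The last step of the next proof follows the three-strand computations of Lecuona \cite{Lec} and Miller \cite{Miller}. The first three steps use the lattice to remove $\q$.

\begin{prop}\label{p:D3}
No ordering of a list \eqref{e:res} with $a\geq3$ and $D>1$ gives a ribbon knot.
\end{prop}

\begin{proof}
Suppose such a knot is ribbon. It has $\varepsilon>0$ and $s=0$, so its lattice is embedded as in \eqref{e:y}. Fix a prime $p$ dividing $D$, and choose $c\in\{a,-a-2\}$ prime to $p$. Since $Y$ does not depend on the order of the parameters, we describe it by the list $(c,-c-2,k,\q)$.

\smallskip\noindent\emph{Step 1: a character.}
We have $H_1(Y)=L^*/L$, where $L^*=H_2(X,Y)$, and the basis dual to the vertices maps to their meridians. Any $\xi\in\Z^N$ defines a character $\chi(x)=x\cdot\xi\bmod1$. Its value on the meridian of a vertex $u$ is the coefficient $\xi_u$ in the rational expansion $\xi=\sum\xi_uu$. A class of $L^*$ whose boundary dies in $W$ closes up in $X\cup_Y-W$, so it lies in $\Z^N$ and is killed by $\chi$. Hence $\chi$ extends over $W$.

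Take $\xi=\frac{(p-1)D}{2p}\,e_1+je_3$, with $j\in\Z$. The vector $e_1-e_2$ has product $D$ with $y$ and $0$ with every other vertex, so $\xi_y=\frac{p-1}{2p}$. Thus $\chi(g_3)=\pm\frac{p-1}{2p}$, which has order $p$. The vector $v-e_3$ is supported on the undivided blocks, so it lies in the rational span of the legs of $\q$. Increasing $j$ by one therefore increases $\xi_v$ by one, and we choose $j$ so that $0\leq\xi_v<1$.

Let $g,g'$ be the generators in \eqref{e:pi} belonging to a pair $q,-q$ of $\q$. The vector $\xi$ is orthogonal to every vertex of their two legs. Solving these equations along each leg gives the coefficient $\pm\xi_v/q$ at the outermost vertex. So $\chi(g)=\pm\chi(g')$, and both vanish if $\chi(h)=0$. If $\chi(g)=\chi(g')$, the relations $g^qh=(g')^{-q}h=1$ give $2\chi(h)=0$, and then $\chi(h)=0$ because $|H_1(Y)|$ is odd. In all cases, then,
\begin{equation}\label{e:pairs}
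\chi(g)+\chi(g')=0,\qquad\text{and}\qquad\chi(g)=\chi(g')=0\ \text{ if }\chi(h)=0 .
\end{equation}

\smallskip\noindent\emph{Step 2: $H_1(Y;\C_\chi)=0$.}
It suffices to show that every $1$-cocycle $\phi\colon\pi_1(Y)\to\C_\chi$ is a coboundary. Subtracting a coboundary, assume $\phi(g_3)=0$. Since $h$ is central,
\[
(\omega(g_i)-1)\phi(h)=(\omega(h)-1)\phi(g_i)\qquad\text{for all }i.
\]
Taking $i=3$ gives $\phi(h)=0$. If $\chi(h)\neq0$, it follows that $\phi=0$.

If $\chi(h)=0$, the orders of $\chi(g_1)$ and $\chi(g_2)$ divide the coprime numbers $c$ and $c+2$. Their sum is $-\chi(g_3)$, which has prime order, so one of them vanishes. By \eqref{e:pairs}, only one generator besides $g_3$ has $\chi(g_i)\neq0$. The relation $g_i^{p_i}h=1$ gives $\phi(g_i)=0$ whenever $\chi(g_i)=0$. The relation $g_1\cdots g_n=1$ then shows that $\phi$ vanishes on the one remaining generator.

\smallskip\noindent\emph{Step 3: an upper bound.}
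For each pair in $\q$, attach a $0$-framed $2$-handle to $W$ along an unknot encircling the two corresponding surgery curves. Its homology class is $g+g'$, so $\chi$ extends by \eqref{e:pairs}. Sliding the central unknot over the new one splits off the surgery diagram of the list $(q,-q)$. This is a summand $S^1\times S^2$, which we remove with a $3$-handle. We obtain a manifold $V$ of Euler characteristic $1$, bounded by the double branched cover $Y_0$ of $P(c,-c-2,k)$, and $\pi_1(Y)\to\pi_1(V)$ is onto.

With coefficients in either $\C$ or $\C_\chi$ we have $H_1(Y)=0$, hence $H_1(V)=0$. In both cases $H_0(Y_0)\to H_0(V)$ is injective, since $\chi$ is nontrivial on $Y_0$. So $H_1(V,Y_0)=0$, and $H_3(V)=0$ by duality. The Euler characteristic now gives $H_2(V;\C)=0$ and $\dim H_2(V;\C_\chi)=1$. Therefore $|\sigma(Y_0,\chi)|\leq1$.

\smallskip\noindent\emph{Step 4: a lower bound.}
In the diagram of $Y_0$, slide the curves framed $-c-2$ and $k$ over the one framed $c$, and cancel the latter against the central unknot. This leaves $T(2,2c)$ with framings $-2$ and $c+k=-(c^2+D^2)/2$, and with meridians $g_2,g_3$. So $-Y_0$ has a positive definite linking matrix, with
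\[
\Lambda_{11}=2,\qquad \Lambda_{22}=(c^2+D^2)/2,\qquad|\Lambda_{12}|=|c| .
\]
We have $\beta=\frac{p\pm1}{2p}$. The value $\alpha$ has odd order and satisfies $2\alpha\equiv\pm c\beta\pmod1$, so it also has order $p$. Hence $\beta(1-\beta)\geq\frac29$ and $|(1-2\alpha)(1-2\beta)|\leq\frac{p-2}{p^2}\leq\frac18$. Now \eqref{e:CF} gives
\[
\sigma(-Y_0,\chi)\geq\tfrac29(c^2+D^2)-\tfrac98|c|-1+4\alpha(1-\alpha).
\]
The right side increases with $|c|$ for $|c|\geq3$. If $D\geq5$, it is at least $229/72$. If $D=3$, then $p=3$, $|c|\geq5$ and $4\alpha(1-\alpha)=8/9$, so it is at least $131/72$. Both contradict Step~3.
\end{proof}

\subsection{Ribbon disks and the main theorem.}
For family (3) we write the knot as a closed product of bands, in the sense of Rudolph \cite{Rud}.

\begin{prop}\label{p:ribbon}
The knot $P(1,3,b,-b-3)$ is ribbon for every $b\geq1$.
\end{prop}

\begin{proof}
Consider the closure of the $3$-braid $\gamma=\sigma_1^{b}\sigma_2^{4}\sigma_1^{-b-3}\sigma_2^{-1}$. Shade the innermost region and the regions between the second and third strands. The resulting Tait graph has the shape of a triangle. One side consists of $b$ parallel positive edges, and another of $b+3$ parallel negative edges. The third is a positive edge in parallel with a path of four negative edges. Up to mirroring, the closure is thus the Montesinos knot with tangles $\frac1b$, $-\frac1{b+3}$ and $(1-\frac14)^{-1}=1+\frac13$, which is $P(1,3,b,-b-3)$.

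The full twist $\theta=(\sigma_2^2\sigma_1)^2=(\sigma_2\sigma_1^2)^2$ is central. These two expressions give $\sigma_2^4\sigma_1=\theta\sigma_2^2\sigma_1^{-1}\sigma_2^{-2}$ and $\sigma_1^{-4}\sigma_2^{-1}=\theta^{-1}\sigma_1^{-2}\sigma_2\sigma_1^2$. Hence
\[
\gamma=\sigma_1^b(\sigma_2^4\sigma_1)\sigma_1^{-b}(\sigma_1^{-4}\sigma_2^{-1})
=(\sigma_1^b\sigma_2^2)\,\underline{\sigma_1^{-1}}\,(\sigma_1^b\sigma_2^2)^{-1}\cdot\sigma_1^{-2}\sigma_2\sigma_1^2 .
\]
Deleting the underlined letter is an oriented band move. It leaves a conjugate of $\sigma_2$, whose closure is the two-component unlink.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Clearly (i) implies (ii). Assume (ii). We apply Theorem~\ref{t:Gabai} to the fibered ordering and the propositions above to the ribbon ordering, mirroring when necessary.

In Type~1, Proposition~\ref{p:1} gives (1).

In Type~3 we have $|s|\leq2$, so Proposition~\ref{p:3} applies. Its second list is (3), with $t=b-1$. In its first list $b>1$, because the list is reduced. Theorem~\ref{t:Gabai}(c) then forces $b<q_i$ for all $i$, which is (4).

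In Type~2 with $k=\pm2$, replace $k$ by $\pm(1,-2)$. This gives a Type~3 list for the same knot, with the same $s$, and without both $1$ and $-1$. Up to sign, the only lists in Proposition~\ref{p:3} containing $\pm(1,-2)$ are the lists $(1,-2,\q)$. So the original list is of the form (2).

In Type~2 with $|k|\geq4$ we have $s=0$, and Proposition~\ref{p:2} gives either (2) or \eqref{e:res}. Propositions~\ref{p:D1} and~\ref{p:D3} exclude \eqref{e:res} when $a\geq3$. When $a=1$, we have $|k|=(3+D^2)/2\neq4$. So $|k|\geq6$ and there is a unitary parameter, contrary to Theorem~\ref{t:Gabai}(b). This proves (iii).

Finally, assume (iii), and order the parameters as they are written there. Each knot is fibered by Theorem~\ref{t:Gabai}: use (a) for (1), (b) for (2), and (c) for (3) and (4), where $s=2$ and $s=0$ respectively. The knot (1) is the Montesinos knot with tangles $\frac23,\frac23,\frac23,1$. This is $10_{75}$, a ribbon knot of the classical tables \cite[Appendix~F]{Kaw}. In the other cases, ribbon moves delete $\q$ and leave $P(k)$, $P(1,3,t+1,-4-t)$ or $P(k,-k-1)$. The first and last are unknots, and the second is ribbon by Proposition~\ref{p:ribbon}. This proves (i).
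\end{proof}

\begin{thebibliography}{KLS22}

\bibitem[CF08]{CF} D.~Cimasoni and V.~Florens, \emph{Generalized Seifert surfaces and signatures of colored links}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1223--1264.

\bibitem[CG83]{CG83} A.~J. Casson and C.~McA. Gordon, \emph{A loop theorem for duality spaces and fibred ribbon knots}, Invent. Math. \textbf{74} (1983), 119--137.

\bibitem[CG86]{CG86} A.~J. Casson and C.~McA. Gordon, \emph{Cobordism of classical knots}, in: \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986, 181--199.

\bibitem[Don87]{Don} S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem[FM66]{FM} R.~H. Fox and J.~W. Milnor, \emph{Singularities of $2$-spheres in $4$-space and cobordism of knots}, Osaka J. Math. \textbf{3} (1966), 257--267.

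\bibitem[Gab86]{Gabai} D.~Gabai, \emph{Detecting fibred links in $S^3$}, Comment. Math. Helv. \textbf{61} (1986), 519--555.

\bibitem[GJ11]{GJ} J.~Greene and S.~Jabuka, \emph{The slice-ribbon conjecture for $3$-stranded pretzel knots}, Amer. J. Math. \textbf{133} (2011), 555--580.

\bibitem[Kaw96]{Kaw} A.~Kawauchi, \emph{A survey of knot theory}, Birkh\"auser, 1996.

\bibitem[KLS22]{KLS} M.~H. Kim, C.~Lee and M.~Song, \emph{Non-slice $3$-stranded pretzel knots}, J. Knot Theory Ramifications \textbf{31} (2022), 2250018.

\bibitem[Lec15]{Lec} A.~G. Lecuona, \emph{On the slice-ribbon conjecture for pretzel knots}, Algebr. Geom. Topol. \textbf{15} (2015), 2133--2173.

\bibitem[Lis07]{Lisca} P.~Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007), 429--472.

\bibitem[LW26]{LW} A.~G. Lecuona and A.~Wand, \emph{Fibered ribbon pretzels}, Bull. Lond. Math. Soc. \textbf{58} (2026), e70271. Statements are cited as in arXiv:2408.03644.

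\bibitem[Mil17]{Miller} A.~N. Miller, \emph{The topological sliceness of $3$-strand pretzel knots}, Algebr. Geom. Topol. \textbf{17} (2017), 3057--3079.

\bibitem[NR78]{NR} W.~D. Neumann and F.~Raymond, \emph{Seifert manifolds, plumbing, $\mu$-invariant and orientation reversing maps}, in: Algebraic and geometric topology, Lecture Notes in Math. \textbf{664}, Springer, 1978, 163--196.

\bibitem[Rud83]{Rud} L.~Rudolph, \emph{Braided surfaces and Seifert ribbons for closed braids}, Comment. Math. Helv. \textbf{58} (1983), 1--37.

\bibitem[Sau26]{Sau} S.~Saurabh, \emph{Exceptional pretzel knots are not algebraically slice}, preprint (2026), arXiv:2609.34522.

\bibitem[Sav00]{Sav} N.~Saveliev, \emph{A surgery formula for the $\bar\mu$-invariant}, Topology Appl. \textbf{106} (2000), 91--102.

\end{thebibliography}

\end{document}
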